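\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hi}{Hi}
\DeclareMathOperator{\Err}{Err}

\title[Endpoint estimates for Prime averages]{An elementary proof of the endpoint estimates for Prime averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With $\Lambda$ the von Mangoldt function, put
\[
A_Nf(x)=\frac1N\sum_{1\le n\le N}\Lambda(n)f(x-n).
\]
Lacey, Mousavi and Rahimi showed that subsets $F,G$ of an interval of length $N$ satisfy
\[
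N^{-1}\langle A_N\mathbf 1_F,\mathbf 1_G\rangle\ll
\frac{|F||G|}{N^2}\Bigl(1+\log\frac{N^2}{|F||G|}\Bigr)^{t},
\]
and gave a matching sparse bound for the maximal function. Their exponent is $t=2$, improving to the sharp $t=1$ under the Generalized Riemann Hypothesis. We give a short proof of both results, with $t=1$ and no hypothesis. In place of the Circle Method we use Ramar\'e's form of the Selberg sieve, in which the small primes are left unsifted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operators studied here are the weighted averages along the primes and their maximal function,
\[
A_Nf(x)=\frac1N\sum_{1\le n\le N}\Lambda(n)f(x-n),
\qquad A^*f=\sup_{N\ge1}|A_Nf|.
\]
As usual, $\Lambda(n)=\log p$ if $n$ is a positive power of a prime $p$, and $\Lambda(n)=0$ otherwise. An interval is a finite set $I$ of consecutive integers. We write
\[
\langle f\rangle_{I,s}=\Bigl[|I|^{-1}\sum_{x\in I}|f(x)|^s\Bigr]^{1/s},
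\qquad \langle f\rangle_I=\langle f\rangle_{I,1},
\qquad \Log x=1+|\log x|,
\]
and interpret $x\Log x$ as $0$ at $x=0$.

The first theorem bounds the weighted number of prime differences between two sets in terms of their densities alone.

\begin{theorem}\label{t:first}
Let $I$ be an interval of length $N\ge1$, and let $f=\mathbf 1_F$, $g=\mathbf 1_G$ with $F,G\subset I$. Then
\[
N^{-1}\langle A_Nf,g\rangle\ll
\langle f\rangle_I\langle g\rangle_I\Log\bigl(\langle f\rangle_I\langle g\rangle_I\bigr).
\]
\end{theorem}

The logarithm is needed, as observed in \cite{LMR}: for $I=[1,N]$, $G=\{N\}$ and $F=\{N-p: p<N \text{ prime}\}$, both sides have order $1/N$. The second theorem is the version for $A^*$. Sparse collections are recalled in Definition~\ref{d:sparse}.

\begin{theorem}\label{t:sparse}
Let $f=\mathbf 1_F$ and $g=\mathbf 1_G$, with $F,G\subset\mathbb Z$ finite. Some sparse collection $\mathcal S$ of intervals satisfies
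\[
\langle A^*f,g\rangle\ll\sum_{I\in\mathcal S}
\langle f\rangle_I\langle g\rangle_I\Log\bigl(\langle f\rangle_I\langle g\rangle_I\bigr)\,|I|.
\]
\end{theorem}

These are the two main theorems of Lacey, Mousavi and Rahimi \cite{LMR}. There they are obtained under the Generalized Riemann Hypothesis (GRH), and unconditionally with the logarithm squared. Our proof is unconditional, so it gives both of their versions. It also has the following consequences.

\begin{corollary}\label{c:log}
With $f,g,\mathcal S$ as in Theorem~\ref{t:sparse}, and $1<s<2$,
\begin{equation}\label{e:s-sparse}
\langle A^*f,g\rangle\ll(s-1)^{-1}\sum_{I\in\mathcal S}\langle f\rangle_{I,s}\langle g\rangle_{I,s}|I|.
\end{equation}
For any finitely supported function $f$ and any $\lambda>0$,
\begin{equation}\label{e:weak}
|\{A^*f>\lambda\}|\ll\sum_{x\in\mathbb Z}\frac{|f(x)|}{\lambda}\log\Bigl(2+\frac{|f(x)|}{\lambda}\Bigr).
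\end{equation}
In particular, $|\{A^*\mathbf 1_F>\lambda\}|\ll\lambda^{-1}(\Log\lambda)|F|$ for $0<\lambda<1$.
\end{corollary}

The boundedness of $A^*$ on $\ell^s$ for $s>1$ goes back to Bourgain \cite{B89} and Wierdl \cite{W}; see also Mirek and Trojan \cite{MT}. LaVictoire \cite{LaV} showed that the weak type $(1,1)$ inequality fails. Trojan \cite{T} proved the last assertion of the Corollary with $(\Log\lambda)^2$. The estimates for general functions in \cite{T,LMR} lose a further iterated logarithm, which \eqref{e:weak} does not. Improving and sparse bounds away from the endpoint are due to Han, Krause, Lacey and Yang \cite{HKLY}.

The endpoint arguments of \cite{T,LMR} approximate the multiplier of $A_N$ by the Circle Method. The one in \cite{LMR} uses Vinogradov's minor arc estimate, Bourgain's multi-frequency maximal inequality, and either GRH or Page's Theorem with an analysis of exceptional characters. A zero-free half-plane for Dirichlet $L$-functions was recently announced in \cite{O}. One may expect it to substitute for GRH in that scheme, but it is a deep input, and we do not use it.

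\smallskip
Our proof needs only Plancherel's Theorem, the Hardy--Littlewood maximal theorem, and Mertens' product estimate. Since $A_N$ is positive, it is enough to majorize its kernel. Given a parameter $Q$, we do so with a sieve that uses only the primes in $(Q,N^{1/8}]$. Ignoring the primes up to $Q$ costs a factor $\log Q$, and this is the logarithm in the theorems. In return, the majorant has no rational frequencies with denominator in $(1,Q]$. Its Low frequency part is therefore a constant, and its High frequency part gains a power of $Q$ on $\ell^2$.

The majorant is not new. Enveloping sieves were developed by Ramar\'e and Ruzsa \cite{RR} and used in restriction theory by Green and Tao \cite{GT}. The version with small primes unsifted, the bound for its coefficients, and the idea of choosing $Q$ according to the function being tested are in Ramar\'e's proof of a large sieve inequality for primes \cite[\S\S4--5]{R}. Lemma~\ref{l:sieve} is essentially his, and we prove it in full. Balancing a High term against a Low term is Bourgain's method \cite{B85}, used for the primes in \cite{T,HKLY,LMR}. Treating one denominator at a time has precedents in \cite{W,MT,T}, and the stopping time in \S\ref{s:proofs} is the standard one. What we add is the application of this sieve to $A_N$, together with the short maximal estimate of Lemma~\ref{l:Hi}, which allows the sieve weights to vary with $N$.

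\section{Notation}

The notation $A\ll B$ means $A\le CB$ with $C$ absolute. The letter $p$ denotes a prime. We write $\mu$ and $\phi$ for the M\"obius and totient functions, and $\omega(q)$ for the number of distinct prime factors of $q$. \emph{All sums over $q$ run over square-free integers.} Let $\mathbb D=\{1,2,4,\dots\}$. For $f\ge0$,
\begin{equation}\label{e:dyadic}
A_Nf\le2A_{N'}f,\qquad\text{where } N'\in\mathbb D,\quad N\le N'<2N.
\end{equation}

Put $e(\xi)=e^{2\pi i\xi}$ and $\widehat f(\xi)=\sum_nf(n)e(-n\xi)$, and let $\|\xi\|$ be the distance from $\xi$ to $\mathbb Z$. The ordinary average $M_Nf(x)=N^{-1}\sum_{n=1}^Nf(x-n)$ has a multiplier satisfying
\begin{equation}\label{e:decay}
|\widehat{M_N}(\xi)|\le(2N\|\xi\|)^{-1}.
\end{equation}
The Hardy--Littlewood theorem says that $Mf=\sup_NM_N|f|$ satisfies $\|Mf\|_2\ll\|f\|_2$ and $\lambda|\{Mf>\lambda\}|\ll\|f\|_1$. Mertens' estimate \cite[Theorem 429]{HW} gives
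\begin{equation}\label{e:mertens}
\prod_{p\le Q}(1-1/p)^{-1}\ll\log Q,\qquad Q\ge2.
\end{equation}

For square-free $q$, the normalized Ramanujan sum $u_q$ is defined by
\[
u_p(n)=\frac{1-p\mathbf 1_{p\mid n}}{p-1}=\frac{-1}{p-1}\sum_{a=1}^{p-1}e(an/p),
\qquad u_q=\prod_{p\mid q}u_p,\qquad u_1=1.
\]
Multiplying out, and using the Chinese Remainder Theorem for the second form, we get
\begin{equation}\label{e:u}
u_q(n)=\frac1{\phi(q)}\sum_{d\mid q}\mu(d)\,d\,\mathbf 1_{d\mid n}
=\frac{\mu(q)}{\phi(q)}\sum_{\substack{1\le a\le q\\(a,q)=1}}e(an/q).
\end{equation}
As $u_p$ takes only the values $-1$ and $1/(p-1)$, it satisfies
\begin{equation}\label{e:square}
u_p^2=\frac1{p-1}+\frac{2-p}{p-1}\,u_p.
\end{equation}

\section{A Majorant for the Kernel}

Let $Q\ge2$ be real. Write $\Lambda_{Q,N}$ for the restriction of $\Lambda$ to those $n\le N$ which are powers of a prime in $(Q,N^{1/8}]$. This is the part of the kernel that the sieve misses.

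\begin{lemma}\label{l:sieve}
For each $N\ge1$ there is a non-negative function
\begin{equation}\label{e:nu}
\nu=1+\sum_{Q<q\le N^{1/4}}w_q\,u_q,\qquad |w_q|\le3^{\omega(q)},
\end{equation}
with coefficients depending on $Q$ and $N$, such that
\begin{equation}\label{e:major}
\Lambda(n)\ll(\log Q)\,\nu(n)+\Lambda_{Q,N}(n),\qquad 1\le n\le N.
\end{equation}
\end{lemma}

\begin{proof}
Put $R=N^{1/8}$. Let $\mathcal D$ be the set of square-free $d\le R$ with no prime factor $p\le Q$; in particular $1\in\mathcal D$. Define
\[
L=\sum_{d\in\mathcal D}\frac1{\phi(d)},\qquad
\nu=\frac1L\Bigl(\sum_{d\in\mathcal D}u_d\Bigr)^2 .
\]
For square-free $d$, the number $1/\phi(d)$ is the sum of $1/m$ over the integers $m$ with the same prime factors as $d$. Separating the primes up to $Q$ from the others, and using \eqref{e:mertens}, we find
\[
\tfrac18\log N\le\sum_{m\le R}\frac1m\le L\prod_{p\le Q}(1-1/p)^{-1}\ll L\log Q.
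\]
If $n\le N$ has no prime factor in $(Q,R]$, then $u_d(n)=1/\phi(d)$ for all $d\in\mathcal D$. Thus $\nu(n)=L$, and $\Lambda(n)\le\log N\ll(\log Q)\nu(n)$. For all other $n\le N$ we have $\Lambda(n)=\Lambda_{Q,N}(n)$. This proves \eqref{e:major}.

To get \eqref{e:nu}, expand the square. Let $d,d'\in\mathcal D$ have greatest common divisor $k$ and least common multiple $[d,d']$. Applying \eqref{e:square} at each prime dividing $k$ gives
\[
u_du_{d'}=\sum_{r\mid k}\frac{\theta(k/r)}{\phi(r)}\,u_{[d,d']/r},
\qquad \theta(m)=\prod_{p\mid m}\frac{2-p}{p-1}\in[-1,1].
\]
Here $r\in\mathcal D$. The index $q=[d,d']/r$ is square-free and at most $R^2$, and it either equals $1$ or exceeds $Q$. It equals $1$ exactly when $d=d'=r$, and those terms add up to $L$. For given $q$ and $r$ there are at most $3^{\omega(q)}$ pairs $d,d'$, because $[d/r,d'/r]=q$. So the total coefficient of $u_q$ in $L\nu$ has absolute value at most $3^{\omega(q)}\sum_{r\in\mathcal D}1/\phi(r)=3^{\omega(q)}L$.
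\end{proof}

We now pass to operators. The Low term is $M_N$ itself. The High and Error terms do not depend on the scale, and are defined by
\begin{gather*}
T_{q,N}f(x)=\frac1N\sum_{n=1}^Nu_q(n)f(x-n),\\
\Hi_Qf=\sum_{q>Q}3^{\omega(q)}\sup_{N\in\mathbb D,\ N\ge q^4}|T_{q,N}f|,
\qquad
\Err_Qf=\sum_{N\in\mathbb D}\frac1N\,\Lambda_{Q,N}*|f|.
\end{gather*}

\begin{proposition}\label{p:decomp}
For finitely supported $f\ge0$, all $Q\ge2$ and all $N\in\mathbb D$, we have pointwise
\[
A_Nf\ll(\log Q)\bigl(M_Nf+\Hi_Qf+\Err_Qf\bigr).
\]
\end{proposition}

\begin{proof}
Multiply \eqref{e:major} by $f(x-n)/N$, sum over $1\le n\le N$, and insert \eqref{e:nu}.
\end{proof}

\section{Properties of the High and Error Terms}

\subsection{The High Term}

\begin{lemma}\label{l:Hi}
For $Q\ge2$ we have $\|\Hi_Qf\|_2\ll Q^{-1/4}\|f\|_2$.
\end{lemma}

\begin{proof}
Fix a square-free $q$. By the first formula in \eqref{e:u}, any $h\in\ell^2$ satisfies
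\[
\sup_N|T_{q,N}h(x)|\le\frac1{\phi(q)}\sum_{d\mid q}\ \sup_{m\ge1}\frac1m\sum_{k=1}^m|h(x-dk)|.
\]
Each of the $2^{\omega(q)}$ suprema on the right is the Hardy--Littlewood maximal function, taken within each residue class mod $d$. Hence
\begin{equation}\label{e:oneq}
\bigl\|\sup_N|T_{q,N}h|\bigr\|_2\ll\frac{2^{\omega(q)}}{\phi(q)}\|h\|_2.
\end{equation}

We apply this only to the part of $f$ with frequencies near the fractions $a/q$. Let
\[
\Omega_q=\bigl\{\xi\in\mathbb R/\mathbb Z:\ \|\xi-a/q\|<1/(4q^2)\text{ for some $a$ with }(a,q)=1\bigr\},
\]
and define $P_qf$ by $\widehat{P_qf}=\mathbf 1_{\Omega_q}\widehat f$. By the second formula in \eqref{e:u}, the multiplier of $T_{q,N}$ is, up to sign, the mean of the $\phi(q)$ functions $\widehat{M_N}(\xi-a/q)$. By \eqref{e:decay}, its modulus is at most $2q^2/N$ outside $\Omega_q$. Plancherel's Theorem gives
\begin{equation}\label{e:off}
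\sum_{N\in\mathbb D,\ N\ge q^4}\|T_{q,N}(f-P_qf)\|_2\le4q^{-2}\|f\|_2.
\end{equation}

Since $6/(p-1)\le p^{-3/4}$ for all but finitely many $p$, we have $6^{\omega(q)}/\phi(q)\ll q^{-3/4}$. In particular $3^{\omega(q)}\ll q^{1/4}$. So \eqref{e:oneq} with $h=P_qf$, and \eqref{e:off}, yield
\[
\|\Hi_Qf\|_2\ll\sum_{q>Q}q^{-3/4}\|P_qf\|_2+\sum_{q>Q}q^{-7/4}\|f\|_2 .
\]
The second sum is $\ll Q^{-3/4}\|f\|_2$. For the first, suppose that $K<q<q'\le2K$. Reduced fractions with denominators $q$ and $q'$ are at distance at least $1/(qq')>1/(2q^2)$, so $\Omega_q$ and $\Omega_{q'}$ are disjoint. By Cauchy--Schwarz and Plancherel,
\[
\sum_{K<q\le2K}q^{-3/4}\|P_qf\|_2\le K^{-3/4}(2K)^{1/2}\|f\|_2\ll K^{-1/4}\|f\|_2 .
\]
Now sum over $K=Q,2Q,4Q,\dots$.
\end{proof}

\subsection{The Error Term}

\begin{lemma}\label{l:Err}
For $Q\ge2$ we have $\|\Err_Qf\|_2\ll Q^{-4}\|f\|_2$.
\end{lemma}

\begin{proof}
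The powers of one prime contribute at most $\log N$ to $\sum_{n\le N}\Lambda(n)$. Hence $\|\Lambda_{Q,N}\|_1\le N^{1/8}\log N\ll N^{1/2}$. Also $\Lambda_{Q,N}=0$ unless $N>Q^8$. So the kernel of $\Err_Q$ has $\ell^1$ norm $\ll\sum_{N\in\mathbb D,\,N>Q^8}N^{-1/2}\ll Q^{-4}$.
\end{proof}

\section{Proofs of the Fixed Scale and Sparse Bounds}\label{s:proofs}

Both theorems come from one local estimate, in which the scale may vary from point to point. Write $\Phi(\delta)=\delta\Log\delta$. This function increases on $[0,1]$.

\begin{lemma}\label{l:local}
Let $f=\mathbf 1_F$ and $g=\mathbf 1_G$, with $F,G$ contained in an interval $I$. Suppose that $\tau:G\to\mathbb D$ satisfies $M_{\tau(x)}f(x)\le16\langle f\rangle_I$ for every $x\in G$. Then
\[
\sum_{x\in G}A_{\tau(x)}f(x)\ll\Phi\bigl(\langle f\rangle_I\langle g\rangle_I\bigr)\,|I|.
\]
\end{lemma}

\begin{proof}
Let $\delta=\langle f\rangle_I\langle g\rangle_I$, which we may assume is positive. Sum Proposition~\ref{p:decomp} over $x\in G$, with $N=\tau(x)$. Use the hypothesis for the Low term, and Cauchy--Schwarz with Lemmas~\ref{l:Hi} and~\ref{l:Err} for the other two. This gives
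\begin{align*}
\sum_{x\in G}A_{\tau(x)}f(x)
&\ll(\log Q)\bigl(\langle f\rangle_I|G|+Q^{-1/4}|F|^{1/2}|G|^{1/2}\bigr)\\
&=(\log Q)\bigl(\delta+Q^{-1/4}\delta^{1/2}\bigr)|I|.
\end{align*}
Take $Q=2\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
With $N'$ as in \eqref{e:dyadic}, we have $M_{N'}f\le|F|/N'\le\langle f\rangle_I$. Apply Lemma~\ref{l:local} with $\tau\equiv N'$.
\end{proof}

For the second theorem we use the same notion of sparseness as \cite{LMR}.

\begin{definition}\label{d:sparse}
A collection $\mathcal S$ of intervals is \emph{sparse} if its members $I$ have pairwise disjoint subsets $E_I$ with $|E_I|\ge|I|/4$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
After a translation, $G\subset[0,\infty)$. A dyadic interval is a set $[kN,(k+1)N)\cap\mathbb Z$ with $k\in\mathbb Z$ and $N\in\mathbb D$. For dyadic $J$, let $\widetilde J=J\cup(J-|J|)$ be its union with its left neighbor. Note that $J\subset I$ implies $\widetilde J\subset\widetilde I$.

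Since $A_Nf(x)\to0$ as $N\to\infty$, by \eqref{e:dyadic} we can choose $\tau(x)\in\mathbb D$, for each $x\in G$, with $A^*f(x)\le2A_{\tau(x)}f(x)$. Let $J_x$ be the dyadic interval of length $\tau(x)$ containing $x$. Both $A_{\tau(x)}f(x)$ and $M_{\tau(x)}f(x)$ depend only on the values of $f$ on $\widetilde{J_x}$. Fix a dyadic interval $I_0$ containing every $J_x$.

Define the \emph{children} of a dyadic interval $I$ to be the maximal dyadic $J\subset I$ with
\[
\langle f\rangle_{\widetilde J}>8\langle f\rangle_{\widetilde I}.
\]
Let $\mathcal T$ consist of $I_0$, its children, their children, and so on. We claim that $\mathcal S=\{\widetilde I:I\in\mathcal T\}$ is sparse. Suppose that $I$ has children, so that $\langle f\rangle_{\widetilde I}>0$. Among the intervals $\widetilde J$, with $J$ a child of $I$, choose a minimal subfamily with the same union. No point lies in three of its members. Summing over this subfamily, we see that the children cover at most
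\[
\sum|\widetilde J|\le\sum\frac{|F\cap\widetilde J|}{8\langle f\rangle_{\widetilde I}}
\le\frac{2|F\cap\widetilde I|}{8\langle f\rangle_{\widetilde I}}=\frac{|I|}2
\]
points. For $I\in\mathcal T$, let $E_{\widetilde I}$ be $I$ with its children removed. These sets are pairwise disjoint and $|E_{\widetilde I}|\ge|I|/2=|\widetilde I|/4$, which proves the claim.

Let $G_I$ be the set of $x\in G$ for which $I$ is the smallest member of $\mathcal T$ containing $J_x$. These sets partition $G$. If $x\in G_I$, then $J_x$ lies in no child of $I$, and so
\[
M_{\tau(x)}f(x)\le2\langle f\rangle_{\widetilde{J_x}}\le16\langle f\rangle_{\widetilde I}.
\]
As $\widetilde{J_x}\subset\widetilde I$, replacing $F$ by $F\cap\widetilde I$ changes neither average at $x$. Apply Lemma~\ref{l:local} to the subsets $F\cap\widetilde I$ and $G_I$ of $\widetilde I$. Since $\Phi$ is increasing, we obtain
\[
\langle A^*f,g\rangle\le2\sum_{I\in\mathcal T}\sum_{x\in G_I}A_{\tau(x)}f(x)
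\ll\sum_{I\in\mathcal T}\Phi\bigl(\langle f\rangle_{\widetilde I}\langle g\rangle_{\widetilde I}\bigr)\,|\widetilde I|.
\qedhere
\]
\end{proof}

\section{Proof of Corollary~\ref{c:log}}

\begin{proof}[Proof of \eqref{e:s-sparse}]
Put $\epsilon=1-1/s$. For $0<\delta\le1$ we have $\epsilon\Log\delta\le1+\epsilon\log(1/\delta)\le\delta^{-\epsilon}$. Thus $\Phi(\delta)\le2(s-1)^{-1}\delta^{1/s}$. Insert this in Theorem~\ref{t:sparse}.
\end{proof}

\begin{proof}[Proof of \eqref{e:weak}]
We may assume that $f\ge0$ and $\lambda=1$. Let $b_k=2^{2^k}$, and write $f=\sum_{k\ge0}f_k$, where
\[
f_0=f\mathbf 1_{\{f\le b_0\}},\qquad f_k=f\mathbf 1_{\{b_{k-1}<f\le b_k\}}\quad(k\ge1).
\]
Apply Proposition~\ref{p:decomp} to $f_k$ with $Q_k=b_k^6$. On the support of $f_k$ we have $\log Q_k\ll2^k\ll\log(2+f)$. Sum over $k$ at a fixed scale $N\in\mathbb D$, using the linearity of $M_N$, and then take the supremum over $N$. By \eqref{e:dyadic},
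\[
A^*f\ll M\bigl(f\log(2+f)\bigr)+h,
\qquad h=\sum_{k\ge0}2^k\bigl(\Hi_{Q_k}f_k+\Err_{Q_k}f_k\bigr).
\]
Since $\|f_k\|_2^2\le b_k\|f\|_1$, Lemmas~\ref{l:Hi} and~\ref{l:Err} give
\[
\|h\|_2\ll\sum_{k\ge0}2^kb_k^{-1}\|f\|_1^{1/2}\ll\|f\|_1^{1/2}.
\]
The weak type inequality for $M$ and Chebyshev's inequality for $h$ now show that $|\{A^*f>1\}|\ll\|f\log(2+f)\|_1$.
\end{proof}

\end{document}
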